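\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Dcc}{\mathrm{D}^{cc}}
\newcommand{\Rcc}{\mathrm{R}^{cc}}
\newcommand{\Qcc}{\mathrm{Q}^{cc}}
\newcommand{\mbs}{\mathrm{MBS}}
\newcommand{\fmbs}{\mathrm{FMBS}}
\newcommand{\spar}{\mathrm{spar}}
\newcommand{\AND}{\mbox{\sc And}}
\newcommand{\UDISJ}{\mathrm{UDISJ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Sharper Quantum--Classical Equivalence for \AND-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$, $R$ and $Q$ be the deterministic, randomized and quantum communication complexities of an $\AND$-function
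\[
F(x,y)=f(x_1\land y_1,\dots,x_n\land y_n).
\]
Bhattacharya, Byramji, Chattopadhyay, Dahiya and Lovett (2026) proved that $D=O(Q^7\log^2 n)$ and $D=O(R^5\log^2 n)$. We lower the two exponents to $19/3+o(1)$ and $11/3+o(1)$, with the same dependence on $n$.

The main step concerns monotone block sensitivity. Knop, Lovett, McGuire and Yuan showed that its fractional relaxation is at most quadratically larger. We reduce this exponent to $5/3+o(1)$. We also show that some dependence on $n$ is necessary even when $Q$ is compared with $R$. The optimal quantum exponent, which is at least $4$, remains open.
\end{abstract}

\section{Introduction}

How much can a quantum computation save over a classical one when the answer must be correct on every input? In the query model the saving is polynomial, and its size is known. Deterministic query complexity is at most the fourth power of quantum query complexity~\cite{ABK21}, and the fourth power is needed~\cite{ABB17}. This paper studies the same quantitative question for communication.

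In the two-party model, Alice holds $x$, Bob holds $y$, and they exchange messages to evaluate a Boolean function $F(x,y)$. We write $\Dcc(F)$ for the worst-case number of bits needed by a deterministic protocol. We write $\Rcc(F)$ for the corresponding cost with public coins and error $1/3$, and $\Qcc(F)$ for the cost with quantum messages, prior entanglement and error $1/3$.

The Log-Equivalence Conjecture of Shi and Zhu~\cite{SZ09} predicted a polynomial relation between $\Rcc$ and $\Qcc$ for all total functions. Gavinsky~\cite{Gav26} has now refuted it, and Le Gall~\cite{LG26} has enlarged the separation. Any polynomial relation must therefore come from additional structure in $F$.

One class with such structure consists of the $\AND$-functions $f\circ\AND_2$, which apply a function $f:\{0,1\}^n\to\{0,1\}$ to the bitwise conjunction of $x$ and $y$. Buhrman and de Wolf~\cite{BdW01} studied their quantum communication complexity, and Razborov~\cite{Raz03} determined it, up to logarithmic factors, for symmetric $f$. The case of general $f$ was settled by Bhattacharya, Byramji, Chattopadhyay, Dahiya and Lovett~\cite{BBCDL26}, building on \cite{KLMY21,CDL25}. They proved that every $F=f\circ\AND_2$ satisfies
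\[
\Dcc(F)=O\bigl(\Qcc(F)^7(\log n)^2\bigr)
\qquad\text{and}\qquad
\Dcc(F)=O\bigl(\Rcc(F)^5(\log n)^2\bigr).
\]
Our main result improves both bounds.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $f:\{0,1\}^n\to\{0,1\}$ be nonconstant, and put $Q=\Qcc(f\circ\AND_2)$ and $R=\Rcc(f\circ\AND_2)$. Then:
\begin{enumerate}
\item $\Dcc(f\circ\AND_2)=O\bigl(Q^{19/3}\,(\log 2Q)^{4/3}\cdot(\log n)^2\bigr)$.
\item $\Dcc(f\circ\AND_2)=O\bigl(R^{11/3}\,(\log 2R)^{16/3}\cdot(\log n)^2\bigr)$.
\end{enumerate}
\end{theorem}

These exponents do not match the known separations. Composing the functions of~\cite{ABB17} with an inner product gadget gives $\AND$-functions. By the lifting theorem of~\cite{CKLM19} and the simulation of~\cite{BCW98}, these show that the exponents must be at least $4$ and $2$, respectively. We have not been able to decide whether $4$ is the right quantum exponent. The randomized exponent is unknown even in the query model, where Kothari~\cite{Kot26} recently improved Nisan's cubic bound~\cite{Nis91} to the power $2.943$.

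\subsection{Our Results}

The deterministic protocol in~\cite{BBCDL26} is due to Knop, Lovett, McGuire and Yuan~\cite{KLMY21}. Its cost depends on two parameters of $f$. The first is the \emph{sparsity} $\spar(f)$, the number of monomials in the real multilinear polynomial for $f$. The second is the \emph{fractional monotone block sensitivity} $\fmbs(f)$. The protocol gives
\begin{equation}\label{eq:protocol}
\Dcc(f\circ\AND_2)=O\bigl(\fmbs(f)\cdot\log(2\,\spar(f))\cdot\log n\bigr).
\end{equation}

Here $\fmbs(f)$ is the linear programming relaxation of the \emph{monotone block sensitivity} $\mbs(f)$. The latter is the largest number of disjoint sets of zeros of one input such that raising any one of the sets to ones changes $f$. Disjoint blocks yield a copy of unique set disjointness, so $\mbs(f)$ is both $O(R)$ and $O(Q^2)$. Overlapping blocks do not directly give such a reduction. Knop et al.\ proved that $\fmbs(f)=O(\mbs(f)^2)$, and this accounts for four of the seven powers of $Q$ in~\cite{BBCDL26}. These measures were studied further in~\cite{BJKM24}. Our main technical result improves the quadratic bound.

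\begin{theorem}\label{thm:fmbs}
Every nonconstant Boolean function $f$ satisfies
\[
\fmbs(f)=O\bigl(\mbs(f)^{5/3}\cdot(\log(2\,\mbs(f)))^{4/3}\bigr).
\]
\end{theorem}

The other three powers come from the bound $\log\spar(f)=O(Q^3\log n)$ of~\cite{BBCDL26}, which we use unchanged. For the randomized statement we replace it by a nearly quadratic bound (Lemma~\ref{lem:spar}).

The exponent in Theorem~\ref{thm:fmbs} cannot be lowered below $3/2$. Gilmer, Saks and Srinivasan~\cite{GSS16} separated fractional block sensitivity from block sensitivity by this power, and translating their extremal input to $0^n$ gives the same separation for the monotone measures. So an improvement of Theorem~\ref{thm:fmbs} alone cannot take the quantum exponent below $6$.

Finally, one might hope to remove $n$ altogether when comparing $R$ with $Q$. The separations of~\cite{Gav26,LG26} rule this out, even for $\AND$-functions.

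\begin{proposition}\label{prop:logn}
For every $\varepsilon>0$ there are functions $f:\{0,1\}^n\to\{0,1\}$, for infinitely many $n$, with
\[
\Qcc(f\circ\AND_2)=(\log\log n)^{O(1)}
\qquad\text{and}\qquad
\Rcc(f\circ\AND_2)=\Omega\bigl((\log n)^{1-\varepsilon}\bigr).
\]
\end{proposition}

\subsection{Proof overview}

We sketch the proof of Theorem~\ref{thm:fmbs}, ignoring logarithms. Put $s=\mbs(f)$ and $t=\fmbs(f)$. At some input there is a distribution on sensitive blocks that uses each coordinate with probability at most $1/t$.

\medskip\noindent
\textbf{The quadratic bound.}
Knop et al.\ sample $k$ blocks and set to $1$ all coordinates that are covered twice. The remaining parts of the blocks are disjoint. The difficulty is that raising the overlap may change the values of $f$ that made the blocks sensitive. Each coordinate lies in the overlap with probability at most $(k/t)^2$, so a given value changes with probability at most $k^2/t$. This permits $k\approx\sqrt t$.

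\medskip\noindent
\textbf{Many disjoint overlaps.}
We instead sample about $s$ groups of about $s$ blocks each. We then delete a few blocks so that the overlaps of different groups are disjoint. By the definition of $s$, most of these overlaps leave any given value of $f$ unchanged. A block has to be deleted only when four sampled blocks share a coordinate. This leads to a fourth-moment inequality: if a distribution on sensitive blocks uses coordinate $e$ with probability $p_e$, then
\[
\sum_e p_e^4=\Omega(s^{-4}).
\]

\medskip\noindent
\textbf{Shrinking the set of coordinates.}
The inequality is useful only if few coordinates are involved, and even minimal sensitive blocks can be arbitrarily large compared with $s$. We therefore fix about $t$ blocks that cover each coordinate only a few times. We then raise the base input as far as possible while all of them remain sensitive. Every remaining zero is sensitive at one of about $t$ inputs, so only $O(ts)$ zeros remain. The inequality now reads $ts\cdot t^{-4}=\Omega(s^{-4})$, which gives $t=O(s^{5/3})$.

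\paragraph*{Organization}
Section~\ref{sec:prelim} gives definitions and the results we quote. Section~\ref{sec:fmbs} proves Theorem~\ref{thm:fmbs}. Section~\ref{sec:comm} bounds sparsity by randomized communication, and then deduces Theorem~\ref{thm:main} and Proposition~\ref{prop:logn}.

\section{Preliminaries}\label{sec:prelim}

We identify a string in $\{0,1\}^n$ with its set of ones, so that $(f\circ\AND_2)(x,y)=f(x\cap y)$. Throughout, $n\ge2$ and $f$ is nonconstant. Communication costs are taken to be at least $1$, and $\log$ has base $2$.

\paragraph*{Monotone block sensitivity}

\begin{definition}
A set $B\subseteq[n]\setminus z$ is a \emph{sensitive block at $z$} if $f(z\cup B)\ne f(z)$. The quantity $\mbs(f)$ is the maximum, over $z$, of the number of pairwise disjoint sensitive blocks at $z$.

A \emph{fractional packing at $z$} assigns nonnegative weights to the sensitive blocks at $z$, so that the blocks containing any one coordinate have total weight at most $1$. The quantity $\fmbs(f)$ is the maximum, over $z$, of the total weight of a fractional packing at $z$.
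\end{definition}

Both measures are at least $1$, and neither increases when variables are fixed. After normalization, a fractional packing of weight $t$ is a distribution on sensitive blocks that uses each coordinate with probability at most $1/t$. We use the definitions through the following claim. Its second part is the stability property behind the quadratic bound of~\cite{KLMY21}.

\begin{claim}\label{claim:stable}
Let $z\subseteq[n]$.
\begin{enumerate}
\item If $U_1,\dots,U_L$ are pairwise disjoint, then $f(z\cup U_a)\ne f(z)$ for at most $\mbs(f)$ indices $a$.
\item If $p>0$ and a random set $U$ satisfies $\Pr[e\in U]\le p$ for all $e$, then
$\Pr[f(z\cup U)\ne f(z)]\le p\cdot\fmbs(f)$.
\end{enumerate}
\end{claim}

\begin{proof}
In (1), the corresponding sets $U_a\setminus z$ are disjoint sensitive blocks at $z$. In (2), giving each sensitive block $B$ the weight $\Pr[U\setminus z=B]/p$ defines a fractional packing at $z$.
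\end{proof}

\paragraph*{Multilinear representations}
Write $f(z)=\sum_M a_M\prod_{e\in M}z_e$ with real coefficients. We call the sets $M$ with $a_M\neq0$ the \emph{monomials} of $f$. Their number is $\spar(f)$, and their largest size is the degree of $f$.

\begin{theorem}[Huang~\cite{Hua19}]\label{thm:huang}
If a Boolean function has degree $m$, then at some input there are at least $\sqrt m$ coordinates such that flipping any one of them changes the value.
\end{theorem}

\paragraph*{Shattering}
A \emph{partial concept class} on a finite set $V$ is a set $\mathcal H\subseteq\{0,1,*\}^V$. It \emph{shatters} $J\subseteq V$ if every string in $\{0,1\}^J$ is the restriction of a member of $\mathcal H$. A family of subsets of $V$ is the special case with no $*$ entries. By the Sauer--Shelah lemma~\cite{Sau72,She72}, a family of subsets of $[n]$ that shatters no set of size greater than $d$ has at most $(n+1)^d$ members. We also need the following substitute for partial classes.

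\begin{theorem}[{Alon, Hanneke, Holzman and Moran~\cite[Theorem~12]{AHHM21}}]\label{thm:ahhm}
Let $|V|=d\ge2$ and $v\ge1$. Suppose that $\mathcal H\subseteq\{0,1,*\}^V$ shatters no set of size greater than $v$. Then there is a family $\mathcal C$ of $2^{O(v\log^2d)}$ subsets of $V$ such that, for every $h\in\mathcal H$, some $C\in\mathcal C$ contains $h^{-1}(1)$ and is disjoint from $h^{-1}(0)$.
\end{theorem}

\paragraph*{Communication complexity}
In $\UDISJ_k$ the players hold subsets of $[k]$ that are promised to share at most one element, and they must decide whether the sets are disjoint.

\begin{theorem}[\cite{KS92,Raz92,Raz03}]\label{thm:udisj}
$\Rcc(\UDISJ_k)=\Omega(k)$ and $\Qcc(\UDISJ_k)=\Omega(\sqrt k)$.
\end{theorem}

Given disjoint sensitive blocks $B_1,\dots,B_k$ at $z$, each player can map a set $W\subseteq[k]$ to $z\cup\bigcup_{i\in W}B_i$. This reduces $\UDISJ_k$ to $f\circ\AND_2$ or its negation. Hence, as in~\cite{KLMY21,BBCDL26},
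\begin{equation}\label{eq:mbs}
\mbs(f)=O\bigl(\Rcc(f\circ\AND_2)\bigr)
\qquad\text{and}\qquad
\mbs(f)=O\bigl(\Qcc(f\circ\AND_2)^2\bigr).
\end{equation}

The last result we quote is \cite[Theorem~1.3]{BBCDL26}, combined with the approximate $\gamma_2$ lower bound on quantum communication~\cite{LS09}.

\begin{theorem}[\cite{BBCDL26}]\label{thm:cubic}
$\log\spar(f)=O\bigl(\Qcc(f\circ\AND_2)^3\log n\bigr)$.
\end{theorem}

\section{Disjoint Blocks from Fractional Packings}\label{sec:fmbs}

In this section $s=\mbs(f)$ and $t=\fmbs(f)$.

\subsection{A Fourth-Moment Inequality}

\begin{lemma}\label{lem:moment}
Let $\mathcal D$ be a distribution on the sensitive blocks at an input $z$, and let $p_e=\Pr_{B\sim\mathcal D}[e\in B]$. Then
\[
\sum_{e\in[n]}p_e^4\ \ge\ (32s)^{-4}.
\]
\end{lemma}

\begin{proof}
Put $L=32s$ and $N=L^2$. For each $i\in[N]$, draw a block $B_i\sim\mathcal D$ and a uniform colour $c_i\in[L]$, all independently.

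\medskip\noindent
\textbf{Step 1: Making the overlaps disjoint.}
A \emph{clash} is a set of four indices, two of one colour and two of a different colour, whose four blocks have a common coordinate. For $I\subseteq[N]$, let $G(I)$ be the set of indices in $I$ that belong to no clash contained in $I$. For a colour $a$, define
\[
U_a(I)=\bigcup\bigl\{B_i\cap B_j:\ i,j\in G(I),\ i\ne j,\ c_i=c_j=a\bigr\}.
\]
These sets depend only on the blocks and colours indexed by $I$. Write $G=G([N])$ and $U_a=U_a([N])$. We use two properties.
\begin{enumerate}
\item[(a)] For every $I$, the sets $U_1(I),\dots,U_L(I)$ are pairwise disjoint. Indeed, a coordinate in two of them would give a clash consisting of indices in $G(I)$.
\item[(b)] If $i\in G$, then $B_i\cup U_a=B_i\cup U_a([N]\setminus\{i\})$ for every $a$. Indeed, no clash contains $i$, so $G([N]\setminus\{i\})=G\setminus\{i\}$. Every intersection lost by removing $i$ lies inside $B_i$.
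\end{enumerate}

\medskip\noindent
\textbf{Step 2: Most indices must fail.}
Say that $i$ \emph{fails} if at least one of the following holds:
\begin{enumerate}
\item[(F1)] $i\notin G$;
\item[(F2)] $i\in G$ and $f(z\cup B_i\cup U_{c_i})\ne f(z\cup B_i)$;
\item[(F3)] $f(z\cup U_{c_i})\ne f(z)$.
\end{enumerate}
If $i$ has colour $a$ and does not fail, then
\[
f(z\cup U_a\cup B_i)=f(z\cup B_i)\ne f(z)=f(z\cup U_a).
\]
Thus $B_i\setminus U_a$ is a sensitive block at $z\cup U_a$. For a fixed colour $a$, these blocks are pairwise disjoint by the definition of $U_a$. So each colour has at most $s$ indices that do not fail. In every outcome, at least $N-sL=31N/32$ indices fail.

\medskip\noindent
\textbf{Step 3: Bounding the expected number of failures.}
For (F1), fix $i$. A clash containing $i$ is specified by an index $j$ with $c_j=c_i$ and an unordered pair $\{i',j'\}$ with $c_{i'}=c_{j'}$. There are at most $N^3/2$ choices with all four indices distinct. For each choice, the two colour equalities hold with probability $L^{-2}$. Independently, the four blocks share a coordinate with probability at most $\sum_ep_e^4$. Hence
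\[
\Pr[i\text{ satisfies (F1)}]\le\frac{N^3}{2L^2}\sum_ep_e^4=\frac{L^4}{2}\sum_ep_e^4 .
\]

By (b), the event (F2) implies
\[
f\bigl(z\cup B_i\cup U_{c_i}([N]\setminus\{i\})\bigr)\ne f(z\cup B_i).
\]
Condition on all random choices except $c_i$. This fixes the input $z\cup B_i$ and the $L$ sets $U_a([N]\setminus\{i\})$, which are disjoint by (a). The colour $c_i$ is still uniform. By Claim~\ref{claim:stable}(1), the displayed event has probability at most $s/L=1/32$.

For (F3), let $n_a$ be the number of indices of colour $a$. By (a) and Claim~\ref{claim:stable}(1), at most $s$ colours have $f(z\cup U_a)\ne f(z)$. By Cauchy--Schwarz, at most $(s\sum_an_a^2)^{1/2}$ indices satisfy (F3). We have
\[
\mathbb E\sum_an_a^2=N+\frac{N(N-1)}L\le2L^3.
\]
By Jensen's inequality, the expected number of such indices is at most $\sqrt{2sL^3}=N/4$.

Comparing these three estimates with Step 2 gives
\[
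\frac{31}{32}\le\frac{L^4}2\sum_ep_e^4+\frac1{32}+\frac14 .
\]
Therefore $L^4\sum_ep_e^4\ge11/8\ge1$.
\end{proof}

\subsection{Packings on Few Coordinates}

We now construct a distribution with a small fourth moment. First we replace an optimal fractional packing by a short list of blocks. Repetitions in the list are allowed.

\begin{lemma}\label{lem:list}
Suppose that $t\ge3$, and let $\ell$ be the least integer with $\ell!\ge8t$. There are an input $z$ and a list of $m\ge t/2$ sensitive blocks at $z$ such that every coordinate lies in fewer than $\ell$ members of the list.
\end{lemma}

\begin{proof}
Take an input $z_0$ and a distribution on sensitive blocks at $z_0$ that uses each coordinate with probability at most $1/t$. Draw $k=\lfloor t\rfloor$ independent blocks $B_1,\dots,B_k$. Let $H$ be the set of coordinates lying in at least $\ell$ of them. Define $H_i$ in the same way with the $i$th block omitted. Each coordinate belongs to $H$, and likewise to $H_i$, with probability at most
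\[
\binom k\ell t^{-\ell}\le\frac1{\ell!}\le\frac1{8t}.
\]
The set $H_i$ is independent of $B_i$, and $B_i\cup H=B_i\cup H_i$. Applying Claim~\ref{claim:stable}(2) at $z_0$, and at $z_0\cup B_i$ after conditioning on $B_i$, gives
\[
\Pr[f(z_0\cup H)\ne f(z_0)]\le\frac18,
\qquad
\Pr[f(z_0\cup B_i\cup H)\ne f(z_0\cup B_i)]\le\frac18 .
\]
So $B_i\setminus H$ is a sensitive block at $z=z_0\cup H$ with probability at least $3/4$. In some outcome this holds for at least $3k/4\ge t/2$ indices. The corresponding sets $B_i\setminus H$ form the required list.
\end{proof}

The next lemma removes the dependence on the sizes of the blocks. It plays the role of Nisan's observation~\cite{Nis91} that a minimal sensitive block has size at most the sensitivity. That observation involves changing ones to zeros, which $\mbs$ does not control. We maximize the base input instead of minimizing the blocks.

\begin{lemma}\label{lem:raise}
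Let $B_1,\dots,B_m$ be sensitive blocks at $z$. There is an input $z'\supseteq z$ with at most $(m+1)s$ zeros such that every $B_i\setminus z'$ is a sensitive block at $z'$.
\end{lemma}

\begin{proof}
Choose $z'\supseteq z$ maximal under inclusion subject to $f(z'\cup B_i)\ne f(z')$ for all $i$. Let $e\notin z'$. By maximality, some $i$ satisfies $f(z'\cup\{e\}\cup B_i)=f(z'\cup\{e\})$. Adding $e$ therefore changes the value of $f$ at $z'$ or at $z'\cup B_i$. So $\{e\}$ is a sensitive block at one of the $m+1$ inputs
\[
z',\quad z'\cup B_1,\quad\dots,\quad z'\cup B_m .
\]
Each of these inputs has at most $s$ sensitive singletons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fmbs}]
We may assume that $t\ge3$. Apply Lemma~\ref{lem:list} and then Lemma~\ref{lem:raise}, and choose a uniformly random member of the resulting list. Its marginals satisfy $p_e\le\ell/m$, and at most $(m+1)s\le2ms$ of them are nonzero. Lemma~\ref{lem:moment} gives
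\[
(32s)^{-4}\le2ms\cdot(\ell/m)^4,
\qquad\text{so}\qquad
m^3\le2\cdot32^4\,s^5\ell^4 .
\]
Since $m\ge t/2$ and $\ell=O(\log t)$, we obtain $t^3=O(s^5\log^4t)$. As $\log^4t=O(t)$, this first gives $t=O(s^{5/2})$, and hence $\log t=O(\log2s)$. Substituting back yields $t=O(s^{5/3}(\log2s)^{4/3})$.
\end{proof}

\section{Communication with the \texorpdfstring{$\AND_2$}{AND2} Gadget}\label{sec:comm}

\subsection{Sparsity and Randomized Communication}

We start from the restrictions of~\cite[Section~3]{BBCDL26}, which are obtained from a set shattered by the monomials of $f$. Huang's theorem gives a highly sensitive input for each restriction. Theorem~\ref{thm:ahhm} then lets us compare these inputs with unique set disjointness.

\begin{lemma}\label{lem:spar}
With $R=\Rcc(f\circ\AND_2)$, we have $\log\spar(f)=O\bigl(R^2(\log2R)^4\log n\bigr)$.
\end{lemma}

\begin{proof}
Let $V$ be a largest set shattered by the monomials of $f$, and put $d=|V|$ and $s=\mbs(f)$. Since $\spar(f)\le(n+1)^d$, it suffices to show that $d=O(R^2(\log2R)^4)$. We may assume that $d\ge2$.

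\medskip\noindent
\textbf{Step 1: A sensitive input for every subset.}
Fix $S\subseteq V$ and set the variables of $V\setminus S$ to zero. View the result as a polynomial in the variables of $S$, with coefficients that are multilinear polynomials in the variables outside $V$. The coefficient of $\prod_{e\in S}z_e$ is nonzero, because some monomial of $f$ meets $V$ exactly in $S$. Fix the variables outside $V$ to Boolean values at which this coefficient does not vanish. What remains is a Boolean function on $S$ of degree $|S|$.

By Theorem~\ref{thm:huang}, there is an input $z_S\subseteq[n]$ with $z_S\cap V\subseteq S$ at which $f$ is sensitive to at least $\sqrt{|S|}$ coordinates of $S$. At most $s$ of these coordinates are zeros of $z_S$. Therefore the set
\[
T_S=\{e\in z_S\cap V:\ f(z_S\setminus\{e\})\ne f(z_S)\}
\]
is a subset of $S$ of size at least $\sqrt{|S|}-s$.

\medskip\noindent
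\textbf{Step 2: A partial class with no large shattered set.}
Let $h_S\in\{0,1,*\}^V$ equal $1$ on $T_S$, $0$ on $V\setminus S$, and $*$ elsewhere. Suppose that the class $\{h_S:S\subseteq V\}$ shatters $J$. For each $Y\subseteq J$ we can then choose $S(Y)$ with
\[
Y\subseteq T_{S(Y)}\qquad\text{and}\qquad z_{S(Y)}\cap J=Y.
\]
Given sets $W,Y\subseteq J$, Alice forms $x=[n]\setminus W$ and Bob forms $y=z_{S(Y)}$. Then $x\cap y=y\setminus(W\cap Y)$. So $f(x\cap y)=f(y)$ if $W\cap Y=\emptyset$, and $f(x\cap y)\ne f(y)$ if $|W\cap Y|=1$. Bob knows $f(y)$, so the players can solve $\UDISJ_{|J|}$ with $R+O(1)$ bits. By Theorem~\ref{thm:udisj}, $|J|=O(R)$.

\medskip\noindent
\textbf{Step 3: Counting.}
Theorem~\ref{thm:ahhm} now gives a family $\mathcal C$ with $\log|\mathcal C|=O(R\log^2d)$ such that every $S\subseteq V$ has some $C\in\mathcal C$ with $T_S\subseteq C\subseteq S$. Choose $S\subseteq V$ uniformly. With probability at least $1/2$ we have $|S|\ge d/2$, and then $S$ contains a member of $\mathcal C$ of size at least $\sqrt{d/2}-s$. A fixed $C$ is contained in $S$ with probability $2^{-|C|}$. The union bound gives
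\[
\frac12\le|\mathcal C|\cdot2^{\,s-\sqrt{d/2}} .
\]
Since $s=O(R)$ by~\eqref{eq:mbs}, we get $\sqrt d=O(R\log^2d)$. Hence $d=O(R^2(\log2R)^4)$.
\end{proof}

\subsection{Consequences}

For completeness we recall the protocol of Knop et al.

\begin{claim}[\cite{KLMY21}]\label{claim:protocol}
Inequality~\eqref{eq:protocol} holds for every nonconstant $f$.
\end{claim}

\begin{proof}
Put $t=\fmbs(f)$ and $r=\spar(f)$, and let $g$ be a nonconstant restriction of $f$. Every nonempty monomial of $g$ contains a minimal nonempty monomial, and the latter is a sensitive block of $g$ at $\emptyset$. Apply Claim~\ref{claim:stable}(2) to $g$ and to such a block chosen inside a uniformly random nonempty monomial. It follows that some variable lies in at least a $1/t$ fraction of the nonempty monomials of $g$.

Build a decision tree that queries such a variable until the restricted function is constant. The answer $0$ removes at least a $1/t$ fraction of the nonempty monomials. The answer $1$ does not increase their number. So every path contains at most $t\ln r+1$ zero answers.

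The players evaluate this tree on $x\cap y$. From the current node, consider the path on which every answer is $1$. Each player announces the first position on this path at which their own input is $0$, or says that there is none. This costs $O(\log n)$ bits. It identifies either the next zero answer or the final leaf. After at most $t\ln r+2$ such exchanges, the players know $f(x\cap y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:fmbs} and~\eqref{eq:mbs} give
\[
\fmbs(f)=O\bigl(Q^{10/3}(\log2Q)^{4/3}\bigr)
\qquad\text{and}\qquad
\fmbs(f)=O\bigl(R^{5/3}(\log2R)^{4/3}\bigr).
\]
For part (1), substitute the first bound and Theorem~\ref{thm:cubic} into~\eqref{eq:protocol}. For part (2), substitute the second bound and Lemma~\ref{lem:spar}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logn}]
By~\cite[Theorem~1.3]{LG26}, for every $\varepsilon>0$ there are total functions $H:\{0,1\}^N\times\{0,1\}^N\to\{0,1\}$, for infinitely many $N$, with $\Qcc(H)=(\log N)^{O(1)}$ and $\Rcc(H)=\Omega(N^{1-\varepsilon})$.

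Take $n=2^{N+1}$ coordinates, split into two halves that are each indexed by $\{0,1\}^N$. Put $f(z)=H(i,j)$ if $z$ has exactly one zero in each half, at positions $i$ and $j$ respectively. Put $f(z)=0$ otherwise. Giving Alice a single zero in the first half and Bob a single zero in the second shows that $\Rcc(f\circ\AND_2)\ge\Rcc(H)$.

For the quantum upper bound, each player first says, for each half, whether their input has no zero, one zero, or more. They output $0$ if a player has more than one zero in some half, or if some half contains no zero of either player. Whenever both have a zero in the same half, they test the two positions for equality with $O(\log N)$ bits, and output $0$ if the positions differ.

In the remaining case, $x\cap y$ has exactly one zero in each half, at positions $i$ and $j$, and each position is known to some player. A player who knows both announces $H(i,j)$. Otherwise the players run the protocol for $H$, exchanging roles if necessary. With a constant number of repetitions to control the error, the total cost is $O(\Qcc(H)+\log N)$. Since $N=\log n-1$, the proposition follows.
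\end{proof}

\end{document}
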